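\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\se}{\mathsf e}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Davenport constant of the signed hypercube]{A short proof of the
bounds for the Davenport constant of the signed hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
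Let $r\ge 2$ and let $G_r^{\pm}\subset\Z^r$ consist of the nonzero
$(0,1)$-vectors and their negatives. In their work on direct-sum decompositions,
Baeth, Geroldinger, Grynkiewicz, and Smertnig showed that the Davenport constant
of $G_r^{\pm}$ lies between the Fibonacci number $\sF_{r+2}$ and
$2^{-r}(2^r-r-1)(r+2)^{(r+2)/2}$. We give a short proof of both bounds, with the
same constants. The usual proofs of the upper bound decompose a zero-sum sequence
into elementary ones and count the pieces. We use no decomposition: one linear
inequality selects a single short zero-sum subsequence. The lower bound is read
off from a triangular system. The only results assumed are Cramer's rule and
Hadamard's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

This note gives a short proof of an estimate that measures how far direct-sum
decompositions can be from unique. Consider a class of modules whose isomorphism
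classes form a Krull monoid under direct sum. A first question about such a class
is the following.

\begin{itemize}
\item[\bf Q:] If the direct sum of two indecomposable modules is decomposed in
another way, how many indecomposable summands can appear?
\end{itemize}

For certain torsion-free modules over one-dimensional local domains, the largest
possible number is the Davenport constant of the set $G_r^{\pm}$ of nonzero
$(0,1)$-vectors in $\Z^r$ and their negatives (see \cite{BG} and
Section~\ref{4}). The main combinatorial theorem of Baeth, Geroldinger,
Grynkiewicz, and Smertnig \cite[Theorem 3.13]{BGGS} states that, for $r\ge2$,
\begin{equation}\label{main}
\sF_{r+2}\le\sD(G_r^{\pm})\le\frac{2^r-r-1}{2^r}\,(r+2)^{\frac{r+2}{2}}
\le(r+2)^{\frac{r+2}{2}} .
\end{equation}
This is the theorem we reprove. The results of \cite{BGGS} on Pr\"ufer rings and
on hereditary Noetherian prime rings are independent of it and are not treated
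here.

The proofs of the upper bound known to us proceed in two stages.

\begin{itemize}
\item[\bf A.] Show that a nonnegative relation among $k$ vectors of rank $r$ is a
nonnegative combination of nonnegative relations of minimal support (elementary
atoms, or circuits), and that $k-r$ of these suffice.
\item[\bf B.] Describe the circuits by cofactors and estimate their lengths.
\end{itemize}

In \cite{BGGS} these stages occupy the results numbered 3.1--3.11, which build on
Rockafellar \cite{Ro} and Sturmfels \cite[Chapter 4]{St}; see also Pottier
\cite{Po}. The shortest account we know is that of Kuhlmann, Oertel, and Wengiel
\cite[Section 2]{KOW}. There, stage {\bf A} is deduced from two theorems on cones:
the cone of nonnegative relations is generated by circuits, and Carath\'eodory's
theorem. For the related set $\{-1,1\}^d$, the same paper gains an exponential
factor over the circuit bound by using total unimodularity and a consequence of
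Olson's theorem. Superexponential lower bounds for that set are found in
\cite{AV,KOW}. Our aim is a simpler proof of \eqref{main}, and we do not compete
with those estimates.

In Section~\ref{3} we dispense with stage {\bf A}. For a zero-sum sequence to
divide a given one, its multiplicities must satisfy $k$ inequalities. We replace
these by a single linear inequality, which can be preserved while the support of a
relation is made smaller. So we follow only one relation, and there are no pieces
to produce or count. We normalize this relation to have length one. A single
determinant then clears its denominators and is the length of the resulting
sequence, so the cofactors, greatest common divisors, and rank reductions of stage
{\bf B} are not needed either. For the lower bound we replace the recursive
construction of \cite[Proposition 3.12]{BGGS} by a closed formula. All of this is
collected in Theorem~\ref{3.4}, and Section~\ref{4} returns to question {\bf Q}.

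What we offer is the way the ingredients are combined; taken separately they are
known. Choosing a basis of maximal determinant is the idea behind Auerbach's lemma.
Weights reciprocal to a given solution come from Wallacher's minimum ratio
cancelling (see \cite{MS}). Shrinking the support is the usual passage to a basic
solution of a linear program, and the same elimination underlies Carath\'eodory's
theorem. The passage from $(0,1)$- to $(\pm1)$-matrices is classical (see
\cite{Zi}) and is also used in \cite{BGGS}. Triangular $(0,1)$-matrices with
Fibonacci numbers in their inverses appear in \cite{GS,FB,AKYD}. We prove each
step that we use.

Section~\ref{2} fixes the notation, which follows \cite{GHK} and \cite{BGGS}.

\section{Preliminaries}\label{2}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and
$[a,b]=\{x\in\Z: a\le x\le b\}$. The Fibonacci numbers are given by
$\sF_1=\sF_2=1$ and $\sF_i=\sF_{i-1}+\sF_{i-2}$. Vectors are columns,
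$(\se_1,\ldots,\se_r)$ is the standard basis of $\Z^r$, and
$\one=\se_1+\cdots+\se_r$. For $\bx\in\Q^k$ let $\supp(\bx)=\{i: x_i\ne0\}$. We put
\[
G_r^+=\{0,1\}^r\setminus\{\zero\},\qquad G_r^{\pm}=G_r^+\cup-G_r^+,
\qquad\text{and}\qquad
\hat g=\begin{pmatrix}1\\ g\end{pmatrix}\in\Z^{r+1}\quad\text{for } g\in\Z^r .
\]

\medskip\noindent
{\bf Zero-sum sequences.} Let $G_0=\{g_1,\ldots,g_k\}\subset\Z^r$. A
\emph{sequence} over $G_0$ is a formal product $S=g_1^{m_1}\cdots g_k^{m_k}$ with
all $m_i\in\N_0$, and $|S|=\sum m_i$ is its \emph{length}. Its
\emph{subsequences} are obtained by lowering exponents. It is a \emph{zero-sum
sequence} if $\sum m_ig_i=\zero$. A nonempty zero-sum sequence without a nonempty
proper zero-sum subsequence is an \emph{atom}. The \emph{Davenport constant}
$\sD(G_0)$ is the supremum of the lengths of the atoms over $G_0$.

\medskip\noindent
{\bf Determinants.} Let $M$ be a real square matrix. \emph{Cramer's rule} says that
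if $M$ is nonsingular and $M\bx=b$, then $x_i=\det M_i/\det M$, where $M_i$ is $M$
with its $i$th column replaced by $b$. In particular, $(\det M)\bx$ is integral if
$M$ and $b$ are. \emph{Hadamard's inequality} says that $|\det M|$ is at most the
product of the Euclidean lengths of the columns of $M$.

\section{Minimal zero-sum sequences in free abelian groups of finite rank}\label{3}

We first bound the length of an atom over an arbitrary finite set, and then turn
to the hypercube. Inequalities of the following shape go back to \cite{Po} and
\cite[Chapter 4]{St}; our interest is in the proof.

\begin{proposition}\label{3.1}
Let $g_1,\ldots,g_k\in\Z^r$ be distinct vectors that span $\Q^r$, and let $U$ be an
atom over $\{g_1,\ldots,g_k\}$. Then there are $i_0,\ldots,i_r\in[1,k]$ such that
\[
|U|\le(k-r)\,\bigl|\det(\hat g_{i_0},\ldots,\hat g_{i_r})\bigr| .
\]
\end{proposition}

\begin{proof}
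Write $U=g_1^{m_1}\cdots g_k^{m_k}$ with $m_i\in\N_0$, and put $n=|U|$ and
$u_i=m_i+1$. The $g_i$ are linearly dependent, so $k>r$.

\smallskip
\emph{Step 1: one linear form controls all multiplicities.}
Number the vectors so that $|\det(u_1g_1,\ldots,u_rg_r)|$ is as large as possible.
This determinant is nonzero. By Cramer's rule, each $j>r$ satisfies
$u_jg_j=\sum_{i\le r}t_{ij}\,u_ig_i$ with $|t_{ij}|\le1$. Define
\[
f(\bx)=\sum_{j>r}\frac{x_j}{u_j}\qquad\text{for }\bx\in\Q^k .
\]
If $\bx\in\Q_{\ge0}^k$ and $\sum x_ig_i=\zero$, then comparing coefficients gives
$x_i/u_i=-\sum_{j>r}t_{ij}\,x_j/u_j$ for $i\le r$. Hence
\begin{equation}\label{control}
x_i\le u_i\,f(\bx)\qquad\text{for all } i\in[1,k],
\end{equation}
the case $i>r$ being obvious.

\smallskip
\emph{Step 2: a solution with small support.}
The conditions
\begin{equation}\label{system}
\bx\in\Q_{\ge0}^k,\qquad
\sum_{i=1}^k x_i\hat g_i=\begin{pmatrix}1\\ \zero\end{pmatrix},\qquad
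f(\bx)\le\frac{k-r}{n}
\end{equation}
are satisfied by $(m_1/n,\ldots,m_k/n)$. Choose a solution $\bx$ of minimal
support. Then the $\hat g_i$ with $i\in\supp(\bx)$ are linearly independent.
Indeed, suppose that $\sum z_i\hat g_i=\zero$ for some $\bz\ne\zero$ with
$\supp(\bz)\subset\supp(\bx)$. Changing the sign of $\bz$ if necessary, we have
$f(\bz)\ge0$. Since $\sum z_i=0$, some $z_i$ is positive. With
$\lambda=\min\{x_i/z_i: z_i>0\}$, the vector $\bx-\lambda\bz$ satisfies
\eqref{system} and has smaller support, a contradiction.

\smallskip
\emph{Step 3: clearing denominators.}
The span of all the $\hat g_i$ contains $\binom1\zero$, hence every
$\binom0{g_i}$, and so it is $\Q^{r+1}$. Extend $(\hat g_i)_{i\in\supp(\bx)}$ to a
basis $(\hat g_{i_0},\ldots,\hat g_{i_r})$, and let $\delta\in\N$ be the absolute
value of its determinant. By Cramer's rule $\delta\bx$ is integral. So, by
\eqref{system},
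\[
T=g_1^{\delta x_1}\cdots g_k^{\delta x_k}
\]
is a zero-sum sequence of length $\delta$. If $n>(k-r)\delta$, then
$f(\delta\bx)<1$, and \eqref{control} gives $\delta x_i<u_i=m_i+1$ for every $i$.
Then $T$ is a zero-sum subsequence of the atom $U$ with $0<|T|<|U|$, which is
impossible. Therefore $n\le(k-r)\delta$.
\end{proof}

\medskip\noindent
{\bf The signed hypercube.} It remains to estimate one determinant and to exhibit
one atom.

\begin{lemma}\label{3.2}
If $g_0,\ldots,g_r\in G_r^{\pm}$, then
$|\det(\hat g_0,\ldots,\hat g_r)|\le2^{-r}(r+2)^{\frac{r+2}{2}}$.
\end{lemma}

\begin{proof}
Write $g_j=\epsilon_jv_j$ with $\epsilon_j\in\{1,-1\}$ and $v_j\in G_r^+$. The matrix
\[
N=\begin{pmatrix}
1&1&\cdots&1\\
0&\epsilon_0&\cdots&\epsilon_r\\
\one&\one-2v_0&\cdots&\one-2v_r
\end{pmatrix}
\]
has order $r+2$ and entries in $\{-1,0,1\}$, so $|\det N|\le(r+2)^{(r+2)/2}$ by
Hadamard's inequality. Subtract the first row from each of the last $r$ rows and
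expand along the first column. As $\binom{\epsilon_j}{v_j}=\epsilon_j\hat g_j$,
this gives $|\det N|=2^r\,|\det(\hat g_0,\ldots,\hat g_r)|$.
\end{proof}

\begin{proposition}\label{3.3}
Let $r\in\N$. Put $\se_0=\zero$ and
\[
g_j=(-1)^j\,(\se_j+\se_{j+1}+\se_{j+3}+\se_{j+5}+\cdots)\qquad\text{for } j\in[0,r],
\]
where terms with index greater than $r$ are omitted. Then
$U=g_0\,g_1^{\sF_1}\cdots g_r^{\sF_r}$ is an atom over $G_r^{\pm}$ of length
$\sF_{r+2}$.
\end{proposition}

\begin{proof}
The $g_j$ are distinct elements of $G_r^{\pm}$. The $i$th coordinate of
$\sum x_jg_j$ vanishes exactly when $x_i=x_{i-1}+x_{i-3}+x_{i-5}+\cdots$, the sum
running over nonnegative indices. Taken together for $i\in[1,r]$, these equations
say that $x_1=x_0$, $x_2=x_1$, and $x_i=x_{i-1}+x_{i-2}$ for $i\ge3$. In other
words, $x_i=\sF_i\,x_0$ for all $i\in[1,r]$. So the zero-sum sequences over
$\{g_0,\ldots,g_r\}$ are precisely the powers of $U$, and $U$ is an atom. Its
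length is $1+\sF_1+\cdots+\sF_r=\sF_{r+2}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.13]{BGGS}}]\label{3.4}
For every $r\ge2$,
\[
\sF_{r+2}\le\sD(G_r^{\pm})\le\frac{2^r-r-1}{2^r}\,(r+2)^{\frac{r+2}{2}}
\le(r+2)^{\frac{r+2}{2}} .
\]
\end{theorem}

\begin{proof}
Proposition~\ref{3.3} gives the lower bound. In particular $\sD(G_r^{\pm})\ge3$, so
for the upper bound it suffices to consider an atom $U$ with $|U|\ge3$. Such an
atom does not contain both $v$ and $-v$ for any $v\in G_r^+$. We can therefore pick
one element from each of the $k=2^r-1$ pairs $\{v,-v\}$ so that every term of $U$
is picked. The picked vectors span $\Q^r$, since they include $\se_i$ or $-\se_i$
for each $i$. By Proposition~\ref{3.1} and Lemma~\ref{3.2},
\[
|U|\le(2^r-1-r)\,2^{-r}(r+2)^{\frac{r+2}{2}} .\qedhere
\]
\end{proof}

\begin{remarks}\label{3.5}
1. Step 1 serves only to obtain the factor $k-r$ in place of $k$. For
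$f(\bx)=\sum_{i=1}^kx_i/u_i$ the inequality \eqref{control} is trivial, and Steps 2
and 3 alone then lead to $\sD(G_r^{\pm})<(r+2)^{(r+2)/2}$.

\smallskip
2. The same argument recovers the general estimate
$\sD(G_0)\le\max\{2,(k-r)\,\sD^{\mathsf{elm}}(G_0)\}$ of \cite[Theorem 3.7]{BGGS}.
Here $G_0\subset\Z^r$ is finite and spans $\Q^r$, $k$ counts its nonzero elements
up to sign, and $\sD^{\mathsf{elm}}(G_0)$ is the largest length of an elementary
atom. Given an atom of length at least $3$, pick $g_1,\ldots,g_k\in G_0$ as in the
proof of Theorem~\ref{3.4}. In Step 3 let $\delta$ be the least positive integer
for which $\delta\bx$ is integral; the proof that $n\le(k-r)\delta$ is unchanged.
By Step 2, every linear relation among the $g_i$ with $i\in\supp(\bx)$ is a
multiple of $\bx$. So $T$ is an atom whose support is a minimal linearly dependent
set without opposite pairs. Thus $T$ is elementary, and
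$\delta\le\sD^{\mathsf{elm}}(G_0)$.
\end{remarks}

\section{Krull monoids and monoids of modules}\label{4}

We close by recalling how Theorem~\ref{3.4} bears on question {\bf Q}. The
deduction is the standard one, as in \cite[Theorem 4.3]{BGGS}. For a Krull monoid
$H$, let $\rho_2(H)$ be the supremum of all $l$ such that some product of two atoms
of $H$ is also a product of $l$ atoms.

\begin{corollary}\label{4.1}
Let $H$ be a Krull monoid with class group $\Z^r$, where $r\ge2$, and suppose that
the nonzero classes containing prime divisors are the elements of $G_r^{\pm}$. Then
\[
\sF_{r+2}\le\rho_2(H)\le\frac{2^r-r-1}{2^r}\,(r+2)^{\frac{r+2}{2}} .
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 3.4.10]{GHK}, a Krull monoid has the same sets of factorization
lengths as the monoid of zero-sum sequences over the classes that contain prime
divisors. The zero class, if present, is a prime element of the latter monoid and
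may be ignored. If $UV=W_1\cdots W_l$ for atoms over $G_r^{\pm}$, then
$2l\le|U|+|V|\le2\,\sD(G_r^{\pm})$. Conversely, let $U$ be an atom of maximal
length and let $V$ be obtained by negating its terms. Then $UV$ is a product of
$|U|$ atoms of the form $g(-g)$. Hence $\rho_2(H)=\sD(G_r^{\pm})$, and
Theorem~\ref{3.4} applies.
\end{proof}

Monoids of torsion-free modules that satisfy this hypothesis are described in
\cite[Example 4.21]{BG} and \cite[Corollary 4.7]{BGGS}.

\end{document}
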